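# A short proof that two-sided competing Brownian particles have product-form stationary gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarantsev proved that certain products of exponential laws are stationary gap distributions for systems of rank-based Brownian particles indexed by $\mathbb Z$. We give a short proof that uses only textbook probability and applies to every bounded sequence of drifts. We truncate the exponential rates by taking their minimum with a tent function. One pathwise inequality then makes ranking a continuous operation, and the theorem follows by passing to a limit.

## 1. The theorem and its background

We use the definitions of [S1]. A *ranking permutation* of $x\in\mathbb R^{\mathbb Z}$ is a bijection $\mathbf p:\mathbb Z\to\mathbb Z$ such that $k\mapsto x_{\mathbf p(k)}$ is nondecreasing, with equal entries listed in the order of their indices.

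Fix real numbers $(g_k)_{k\in\mathbb Z}$. Consider a filtered probability space satisfying the usual conditions and carrying independent Brownian motions $(W_i)_{i\in\mathbb Z}$. A *two-sided system of competing Brownian particles* with drifts $g_k$ and unit diffusions is a family $X=(X_i)_{i\in\mathbb Z}$ of continuous adapted processes such that:

- **(a)** $X(t)$ has a ranking permutation $\mathbf p_t$ for every $t\ge0$;
- **(b)** these can be chosen so that each $\mathbf p_t(k)$ is adapted and each $Y_k(t):=X_{\mathbf p_t(k)}(t)$ is continuous;
- **(c)** $dX_i(t)=g_{\mathbf p_t^{-1}(i)}\,dt+dW_i(t)$ for every $i$.

The *gaps* are $Z_n=Y_{n+1}-Y_n$. A law $\pi$ is a *stationary gap distribution* if there is such a system with $Z(t)\sim\pi$ for all $t\geq 0$ [S1, Definition 3].

For $z\in\mathbb R^{\mathbb Z}$, define $\Phi(z)$ by $\Phi_0(z)=0$ and $\Phi_{n+1}(z)-\Phi_n(z)=z_n$. Let
$$
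\mathcal V=\Big\{z\in\mathbb R_+^{\mathbb Z}:\ \sum_{n\in\mathbb Z} e^{-\alpha\Phi_n(z)^2}<\infty\ \text{ for all }\alpha>0\Big\}.
$$

**Theorem.** *Let $\sup_n|g_n|<\infty$, and let $a,b\in\mathbb R$ be such that*
$$
\lambda_n:=2\Phi_{n+1}(g)+a+bn>0\qquad\text{for all }n\in\mathbb Z.
$$
*Then $\pi=\bigotimes_{n\in\mathbb Z}\operatorname{Exp}(\lambda_n)$ is a stationary gap distribution, and $\pi(\mathcal V)=1$.*

### Previous work

Sarantsev [S1, Theorem 3.1] proved this when $\sum_n(g_n-g_\infty)^2<\infty$ for some $g_\infty$, or when $g$ is eventually constant in each direction. Both conditions imply boundedness, so the theorem above contains his. Under these conditions the system is also unique in law [S1, Theorem 2.1]. That is a separate result, which we do not use.

The finite analogue is due to Pal and Pitman [PP]. The one-sided infinite analogue is due to Sarantsev and Tsai [ST], following special cases in [PP, S2]. They also remark that their construction needs only bounded drifts. Tsai [T] gave a different proof for the one-sided Atlas model. Banerjee, Budhiraja and Rudzis [BBR] recently proved stationarity of i.i.d. exponential gaps for driftless two-sided systems with asymmetric collisions. These results do not cover the theorem, and the proof in [S1] is the only one I know.

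That proof occupies Sections 4.2 and 4.5 and the appendix of [S1], which contain seventeen lemmas. To prove tightness of the ranked particles, it constructs auxiliary one-sided infinite systems [S2] and applies the comparison theory of [S3]. To exclude ties, it uses the local-time equations for ranked particles and the Feller property of reflected Brownian motion. For the identification of the limit, it refers to the proof of [S2, Theorem 3.3].

### What is new

I keep the idea, from [ST, S1], of approximating by stationary finite systems with uniformly bounded drifts. Three observations replace all the tools just listed.

1. **Truncate the rates by a minimum.** The minimum of $\lambda$ and a tent function is Lipschitz, so the new drifts are automatically bounded. It is also at most $\lambda$, so the truncation only moves the initial positions outward.
2. **Ranking is continuous under one pathwise bound.** The bound, (5) below, comes from a telescoping product. The ranked particles then need no stochastic analysis, and the same bound gives $\pi(\mathcal V)=1$.
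3. **Find the law of the gaps before the equation.** The limiting gaps are exponential, so there are no ties. The equation then follows by bounded convergence.

No result of [S1, S2, S3, ST] is used. Besides the theorems of Girsanov, Prokhorov and Skorokhod, we need only the classical finite case, which [S1] also uses.

**Proposition** ([PP, Theorem 8]). *Let $b\in\mathbb R$, let $\mu_{-N},\dots,\mu_{N-1}>0$, and put $\mu_{-N-1}=\mu_N=0$. Consider $2N+1$ Brownian particles with unit diffusions and ranks $-N,\dots,N$, where rank $k$ has drift $\frac12(\mu_k-\mu_{k-1}-b)$. If the gaps have law $\bigotimes_{n=-N}^{N-1}\operatorname{Exp}(\mu_n)$ at time $0$, then they have this law at all times.*

The appendix gives a brief direct proof, so reflected Brownian motion is not needed even here.

## 2. Continuity of ranking

This section is deterministic. Following an idea of Harris [H], we rank a two-sided sequence through growing windows.

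For $x\in\mathbb R^{\mathbb Z}$, sort $x_{-m},\dots,x_m$ increasingly, breaking ties by index, and number the places $-m,\dots,m$. Let $r_i^m(x)$ be the place of $x_i$, and let $y_k^m(x)$ be the entry in place $k$. The function $y_k^m$ is continuous. The function $r_i^m$ is Borel, and is constant near any point without ties.

Enlarging the window by one entry above $x_i$ and one entry below $x_i$ does not change the place of $x_i$. Therefore:

> **(L)** If $\operatorname{sgn}(j)\,x_j>u$ for all $|j|>m$, and $|x_i|\le u$, then $r_i^N(x)=r_i^m(x)$ for all $N\ge m$.

Suppose that $x_j\to\pm\infty$ as $j\to\pm\infty$. By (L), the limit $r_i^\infty(x)=\lim_N r_i^N(x)$ exists for every $i$, and (L) also holds for $N=\infty$.

The map $i\mapsto r_i^\infty(x)$ is injective, since it is so in every window. The entries in $[-u,u]$ receive consecutive ranks for every $u$, so its image is an interval of integers. This interval has no endpoint, because $x$ has no largest or smallest entry. The map is therefore a bijection of $\mathbb Z$, and its inverse is a ranking permutation. Write $y_k^\infty(x)$ for the entry of rank $k$.

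**Lemma.** *Let $x^n\to x$ coordinatewise, and suppose that $\inf_n\operatorname{sgn}(j)\,x_j^n\to\infty$ as $|j|\to\infty$. Let $N_n\to\infty$, with $N_n=\infty$ allowed. Then:*

1. *$y_k^{N_n}(x^n)\to y_k^\infty(x)$ for every $k$;*
2. *if $x$ has no ties, then for every $i$ we have $r_i^{N_n}(x^n)=r_i^\infty(x)$ for all large $n$.*

*Proof.* Fix $i$ and $k$ with $r_i^\infty(x)=k$, and take $u>|x_i|$. Choose $m$ so that the first hypothesis of (L) holds for $x$ and for every $x^n$. Then $r_i^m(x)=k$, so
$$y_k^m(x^n)\to y_k^m(x)=x_i=y_k^\infty(x).$$
For large $n$ the entry $y_k^m(x^n)$ thus lies in $[-u,u]$, and by (L) it equals $y_k^{N_n}(x^n)$. This proves part 1.

If $x$ has no ties, then $r_i^m(x^n)=k$ and $|x_i^n|\le u$ for large $n$. Now (L) gives part 2. $\square$

## 3. Proof of the theorem

We have $\lambda_n-\lambda_{n-1}=2g_n+b$. Put
$$L=\max\{1,\ \lambda_0,\ \lambda_{-1},\ \sup_n|2g_n+b|\}.$$
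Then $\lambda$ is $L$-Lipschitz, and
$$
\lambda_{m-1}\le Lm,\qquad\lambda_{-m}\le Lm\qquad(m\ge1).\tag{1}
$$

### Step 1. Truncation

For $N\ge1$, $-N-1\le n\le N$ and $|k|\le N$, set
$$
\lambda_n^N=\min\{\lambda_n,\ N-n,\ N+1+n\},\qquad g_k^N=\tfrac12\big(\lambda_k^N-\lambda_{k-1}^N-b\big).
$$
The sequence $\lambda^N$ vanishes at its two endpoints and is positive between them. It is a minimum of $L$-Lipschitz sequences, so $|g_k^N|\le C:=(L+|b|)/2$. For each fixed $n$, we have $\lambda_n^N=\lambda_n$ and $g_n^N=g_n$ for all large $N$.

Let $z\sim\pi$ and $\xi=\Phi(z)$. Stretch the gaps by putting $z_n^N=(\lambda_n/\lambda_n^N)z_n$ for $-N\le n<N$, and $z_n^N=z_n$ otherwise. Let $\xi^N=\Phi(z^N)$. Since $z^N\ge z$,
$$
\operatorname{sgn}(i)\,\xi_i^N\ge|\xi_i|\qquad(i\in\mathbb Z).\tag{2}
$$

By Girsanov's theorem, there is a weak solution of
$$
X_i^N(t)=X_i^N(0)+W_i(t)+\int_0^t g^N_{r_i^N(X^N(s))}\,ds,\qquad X_i^N(0)=\xi_i^N,\qquad|i|\le N.\tag{3}
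$$
To have one state space for all $N$, add dummy coordinates $X_i^N=\xi_i^N+W_i$ for $|i|>N$. The probability space may depend on $N$. The law of $(z,W)$ does not, because $W$ is a family of independent Brownian motions independent of $z$.

By the Proposition, for every $t\ge0$,
$$
\big(y_{n+1}^N(X^N(t))-y_n^N(X^N(t))\big)_{-N\le n<N}\ \sim\ \bigotimes_{n=-N}^{N-1}\operatorname{Exp}(\lambda_n^N).\tag{4}
$$

### Step 2. The pathwise bound

Let $\theta=3L$. The variable $|\xi_i|$ is a sum of $|i|$ independent gaps, and $\mathbb E e^{-\theta z_n}=\lambda_n/(\lambda_n+\theta)$. So (1) gives
$$
\mathbb E\,e^{-\theta|\xi_i|}\le\prod_{m=1}^{|i|}\frac m{m+3}=\frac6{(|i|+1)(|i|+2)(|i|+3)}.
$$
For $T\in\mathbb N$, let $M_i(T)=CT+\max_{t\le T}|W_i(t)|$. These variables are identically distributed, independent of $\xi$, and have all exponential moments. Hence
$$
S_T:=\sum_{i\in\mathbb Z}(1+|i|)\,e^{-\theta(|\xi_i|-M_i(T))}
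$$
has finite expectation. Its law does not depend on $N$.

By (2), the bound $|g_k^N|\le C$, and the fact that each term of the series is at most $S_T$,
$$
\operatorname{sgn}(i)\,X_i^N(t)\ \ge\ |\xi_i|-M_i(T)\ \ge\ \frac1\theta\log\frac{1+|i|}{S_T}\qquad(i\in\mathbb Z,\ t\le T).\tag{5}
$$

In particular, almost surely $|\xi_i|\ge(2\theta)^{-1}\log|i|$ for all large $|i|$. Thus $\sum_i e^{-\alpha\xi_i^2}<\infty$ for all $\alpha>0$, which proves $\pi(\mathcal V)=1$.

### Step 3. A limit

Write $W^N$ and $S^N=(S_T^N)_{T\in\mathbb N}$ for the variables attached to the $N$th system. For each $i$, the path $X_i^N-W_i^N$ is $C$-Lipschitz, and the law of its starting point is the same for all large $N$. The laws of $W^N$ and $S^N$ are fixed. So the triples $(X^N,W^N,S^N)$ are tight coordinatewise, and hence tight in the Polish space
$$
C(\mathbb R_+)^{\mathbb Z}\times C(\mathbb R_+)^{\mathbb Z}\times\mathbb R^{\mathbb N}.
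$$
By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and assume that they converge almost surely to some $(X,W,S)$. The integral equation in (3), the law (4), and the inequality between the outer terms of (5) remain valid, since they depend only on the law of the triple. We discard the exceptional null set.

For each $s$, the increments $W^N(s+\cdot)-W^N(s)$ are independent Brownian motions, independent of $(X^N,W^N)|_{[0,s]}$. This property passes to the limit. So the $W_i$ are independent Brownian motions for the filtration generated by $(X,W)$, and for its usual augmentation, which we take as our filtration.

For each $T$, the sequence $S_T^N$ converges, so $K_T:=\sup_NS_T^N$ is finite. By (5),
$$
\operatorname{sgn}(i)\,X_i^N(t)\ge\frac1\theta\log\frac{1+|i|}{K_T}\qquad\text{for all }N,\ i\text{ and }t\le T.\tag{6}
$$
The same bound holds for $X$. It supplies the hypothesis of the Lemma in each application below.

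### Step 4. The limit is the required system

*Conditions (a) and (b).* By (6), $X_i(t)\to\pm\infty$ as $i\to\pm\infty$, for every $t$. Let $\mathbf p_t$ be the ranking permutation inverse to $i\mapsto r_i^\infty(X(t))$. It is adapted, since $r_i^\infty$ is Borel. Part 1 of the Lemma, with $x^n=X(t_n)$, $t_n\to t$ and $N_n=\infty$, shows that $Y_k(t)=y_k^\infty(X(t))$ is continuous.

*The law of the gaps.* Fix $t$. By part 1 of the Lemma, $y_k^N(X^N(t))\to Y_k(t)$ for every $k$. Each $\lambda_n^N$ is eventually equal to $\lambda_n$. Passing to the limit in the finite-dimensional marginals of (4) therefore gives $Z(t)\sim\pi$.

*Condition (c).* Since $Z(s)\sim\pi$, for each fixed $s$ the vector $X(s)$ almost surely has no ties. By Fubini's theorem, almost surely it has no ties for almost every $s$.

Fix $i$ and such an $s$. By part 2 of the Lemma, $r_i^N(X^N(s))$ is eventually equal to $k=\mathbf p_s^{-1}(i)$. Also $g_k^N$ is eventually equal to $g_k$. The integrands in (3) are bounded by $C$, so bounded convergence gives
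$$
X_i(t)=X_i(0)+W_i(t)+\int_0^t g_{\mathbf p_s^{-1}(i)}\,ds\qquad(t\ge0).
$$
This is (c), and the theorem is proved. $\blacksquare$

## Appendix. A direct proof of the finite case

This is the classical reversibility argument for gradient diffusions. A similar mollification is used in [T].

A common drift does not affect the gaps, so take $b=0$. For $x\in\mathbb R^{2N+1}$, let $z_n(x)=y_{n+1}^N(x)-y_n^N(x)$ and
$$V(x)=-\tfrac12\sum_{n=-N}^{N-1}\mu_nz_n(x)=\tfrac12\sum_{k=-N}^N(\mu_k-\mu_{k-1})\,y_k^N(x).$$
The function $V$ is Lipschitz, and away from ties the drift of the system is $\nabla V$. By Girsanov's theorem, the semigroup of the system is $P_tf(x)=\mathbb E_x[f(B_t)D]$, where $B$ is a Brownian motion started at $x$ and
$$
D=\exp\Big(\int_0^t\nabla V(B_s)\cdot dB_s-\tfrac12\int_0^t|\nabla V(B_s)|^2\,ds\Big).
$$

Let $V_\varepsilon$ be a standard mollification of $V$, and define $D_\varepsilon$ accordingly. By Itô's formula,
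$$
e^{2V_\varepsilon(B_0)}D_\varepsilon=\exp\Big(V_\varepsilon(B_0)+V_\varepsilon(B_t)-\tfrac12\int_0^t\big(\Delta V_\varepsilon+|\nabla V_\varepsilon|^2\big)(B_s)\,ds\Big).
$$
The right side is invariant under time reversal on $[0,t]$, and so is Brownian motion started from Lebesgue measure. Since $\mathbb E_xD_\varepsilon=1$, it follows that for Borel $f\ge0$,
$$
\int e^{2V_\varepsilon(x)}\,\mathbb E_x[f(B_t)D_\varepsilon]\,dx=\int e^{2V_\varepsilon(x)}f(x)\,dx.
$$
As $\varepsilon\to0$, we have $V_\varepsilon\to V$ uniformly and $\nabla V_\varepsilon\to\nabla V$ boundedly away from ties. Hence $D_\varepsilon\to D$ in probability, and Fatou's lemma gives
$$
\int e^{2V}P_tf\,dx\le\int e^{2V}f\,dx.\tag{7}
$$

Take $f(x)=\mathbf 1_A(z(x))\,\mathbf 1_{[0,1]}(y_0^N(x))$ with $A$ Borel. On each region where the order of the particles is fixed, use the volume-preserving coordinates $(y_0^N,z)$. The semigroup commutes with permutations of the particles and with common translations. So integrating over $y_0^N$ removes the factor $\mathbf 1_{[0,1]}$ from both sides of (7).

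After normalization, (7) says that if $Z(0)\sim\nu:=\bigotimes_n\operatorname{Exp}(\mu_n)$, then $\mathbb P(Z(t)\in A)\le\nu(A)$. Applying this also to the complement of $A$ gives equality. $\square$
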